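# Knotted 3-dimensional submanifolds of 6-space and the Dirac index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skopenkov classified smooth embeddings of a closed connected orientable 3-manifold $N$ in $\mathbb R^6$. His invariants compare an embedding with reference embeddings, so they do not tell when two embeddings have isotopic *images*. We replace them by absolute invariants: a spin$^c$ structure and a Dirac index. We compute the action of diffeomorphisms and classify oriented submanifolds of $\mathbb R^6$ diffeomorphic to $N$.

As a consequence, *every orientation-preserving diffeomorphism of $N$ is the restriction of a diffeomorphism of $\mathbb R^6$*, for a suitable embedding. We also determine when an embedding $N\to S^6$ extends over a given 4-manifold in $D^7$. By contrast, $\mathbb R^7$ contains infinitely many diffeomorphic 4-dimensional submanifolds that are topologically but not smoothly isotopic.

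## 1. Introduction

**Main results.**

The Knotting Problem can be posed for maps or for submanifolds. For maps of orientable 3-manifolds to $\mathbb R^6$ it was solved in [Sk08]. To pass to submanifolds one must know how diffeomorphisms act on embeddings. This question is raised in [Sk08, §5, (6)]. For products of spheres it is due to E. Rees, and partial answers are given in [Sk14].

Manifolds and maps are smooth unless stated otherwise. Throughout, *$N$ is a closed connected oriented 3-manifold*, and its diffeomorphisms preserve orientation. Cohomology is integral unless indicated, and $\mathbb Z_0=\mathbb Z$. We write $\operatorname{Emb}^6(N)$ for the set of isotopy classes of embeddings of $N$ in $\mathbb R^6$ or, equivalently, in $S^6$.

For a spin$^c$ structure $s$ on $N$, define $d(s)\ge0$ by
$$\{\langle c_1(s)\cup h,[N]\rangle : h\in H^1(N)\}=2d(s)\mathbb Z .$$
A *filling* of $(N,s)$ is a compact connected oriented 4-manifold $X$ with $\partial X=N$, together with a spin$^c$ structure $r$ extending $s$.

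Below we assign to an embedding $f$ a spin$^c$ structure $s_f$. For each filling of $(N,s_f)$ we also define a residue $\kappa(f;X,r)\in\mathbb Z_{d(s_f)}$. Let $t$ be the generator of $\operatorname{Emb}^6(S^3)\cong\mathbb Z$ with $\kappa(t;D^4)=-1$.

**Index Theorem.** *Every spin$^c$ structure $s$ on $N$ is induced by an embedding. For each filling $(X,r)$ of $(N,s)$, the map*
$$\{f\in\operatorname{Emb}^6(N): s_f=s\}\to\mathbb Z_{d(s)},\qquad f\mapsto\kappa(f;X,r),$$
*is bijective. Connected sum with $t$ preserves $s_f$ and lowers $\kappa$ by $1$.*

This is an absolute form of the Classification Theorem of [Sk08].

Now let a diffeomorphism $\psi$ preserve $s$, and put $d=d(s)$. If $d=0$, set $\iota(\psi,s)=0$. If $d>0$, choose a spin structure $\theta$ and write
$$s=\theta+du+w,\qquad \psi^*\theta=\theta+x,\qquad \psi^*u=u+v .$$
Here $u\in H^2(N)$ is primitive modulo torsion, $w,v\in H^2(N)$ are torsion classes, and $x\in H^1(N;\mathbb Z_2)$. Set
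$$\iota(\psi,s):=d\Big(\operatorname{lk}(w,v)-d\,q_\theta(v)+\frac{d+1}2\,\langle x\cup\psi^*u,[N]\rangle\Big)\mod d .$$
The linking form $\operatorname{lk}$ and its quadratic refinement $q_\theta$ take values in $\mathbb Q/\mathbb Z$; their signs are fixed in §3. The residue $\iota(\psi,s)$ turns out to be integral.

**Action Theorem.** *We have $s_{f\psi}=\psi^*s_f$. If $\psi^*s_f=s_f$, then $f\psi$ is isotopic to $f\,\#\,\iota(\psi,s_f)\,t$.*

Let $e(s)$ be the greatest common divisor of $d(s)$ and all the $\iota(\psi,s)$ with $\psi^*s=s$.

**Classification Theorem for Submanifolds.** *The induced spin$^c$ structure maps the set of isotopy classes of oriented submanifolds of $\mathbb R^6$ diffeomorphic to $N$ onto $\operatorname{Spin}^c(N)/\operatorname{Diff}^+(N)$. Connected sum with $t$ defines a free transitive action of $\mathbb Z_{e(s)}$ on the preimage of the orbit of $s$.*

**Corollary 1.**

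*(a) A diffeomorphism acts trivially on $\operatorname{Emb}^6(N)$ if and only if it acts trivially on $H_1(N)$ and on spin structures.*

*(b) For $N=S^1\times S^2$ and $k>0$, the number of oriented submanifolds with $d(s)=k$, up to isotopy, is $k$ for odd $k$ and $k/2$ for even $k$.*

*(c) Let $N=(S^1\times S^2)\#L(p,1)$ with $p>1$ odd. There is an embedding $f$ such that $f,\ f\#t,\dots,f\#(p-1)t$ are pairwise non-isotopic but have isotopic images.*

**Diffeomorphism Theorem.** *For every diffeomorphism $\psi$ of $N$ there are an embedding $f:N\to\mathbb R^6$ and a compactly supported diffeomorphism $\Psi$ of $\mathbb R^6$ with $\Psi f=f\psi$.*

The number 6 cannot be lowered. An embedding in $\mathbb R^5$ induces a spin structure that $\psi$ would have to preserve, cf. [DLWY12]. The Gluck twist of $S^1\times S^2$ preserves none.

**Extension Theorem.** *Let $X$ be a compact connected oriented 4-manifold with $\partial X=N$. An embedding $f:N\to S^6$ extends to a proper embedding $X\to D^7$ if and only if $\kappa(f;X,r)=0$ for some spin$^c$ structure $r$ on $X$ extending $s_f$.*

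For the trivial knot $S^3\to S^6$ this is the Boéchat–Haefliger criterion for embedding closed 4-manifolds in $\mathbb R^7$ [BH70].

If $c_1(s_f)$ is torsion, then $\kappa$ is an integer and $c_1(r)^2\in\mathbb Q$ is defined. The *absolute Kreck invariant*
$$\eta(f):=\frac{c_1(r)^2-\sigma(X)}8-\kappa(f;X,r)\in\mathbb Q$$
does not depend on the filling. For $N=S^3$ it is the Haefliger invariant. Absolute invariants were requested in [Sk08, §5, (7)]. For integral and rational homology spheres, such invariants were constructed in [Ta06] and [Mo08], respectively.

**Corollary 2.**

*(a) If $X$ is simply connected, then every embedding $\partial X\to S^6$ extends over $X\#(S^2\times S^2)$.*

*(b) Let $N$ be a rational homology sphere, and let $\delta(N,s)$ be its Heegaard Floer correction term. If $\eta(f)>\delta(N,s_f)/2$, then $f$ extends over no negative definite 4-manifold.*

*(c) There are two non-isotopic embeddings $S^3/Q_8\to\mathbb R^6$ with the same image, contained in $S^2\times S^2\subset\mathbb R^6$.*

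Part (c) disproves a conjecture from [Sk08, §5, Compression problem].

One dimension higher, the passage from maps to submanifolds involves gauge theory.

**Exotic Submanifolds Theorem.** *There are infinitely many submanifolds of $\mathbb R^7$, all diffeomorphic to $K3\#\overline{\mathbb CP^2}$, that are pairwise topologically ambient isotopic but not smoothly isotopic.*

These results settle the submanifold problem in the dimension of [Sk08]. They fall short of a general solution of the Knotting Problem, and they rely on the surgery argument of [Sk08].

We prove the Index Theorem in §2. The results on diffeomorphisms are proved in §3, and those on 4-manifolds in §4.

**Definition of the spin$^c$ structure.**

Let $E\to B$ be an oriented 3-plane bundle, with sphere bundle $\pi:SE\to B$ and vertical tangent bundle $T_v$. A *fibre class* is a class $a\in H^2(SE)$ taking the value 1 on each fibre. For such a class,
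$$2a-e(T_v)=\pi^*c(a)\quad\text{for a unique}\quad c(a)\in H^2(B).$$

Fibre classes correspond bijectively to spin$^c$ structures on $E$, with $c_1=c(a)$. Indeed, $\operatorname{Spin}^c_3=U_2$, so a spin$^c$ structure presents $SE$ as the bundle of quotient lines of a complex 2-plane bundle. Let $a$ be the first Chern class of the tautological quotient. This assignment is a map of $H^2(B)$-torsors. Both torsors are non-empty exactly when the Euler class $W_3(E)$ vanishes.

A *normal datum* on an oriented manifold $Q$ is an oriented 3-plane bundle $E$ with a spin structure on $TQ\oplus E$. It makes $SE$ a spin manifold. It also identifies spin$^c$ structures on $Q$ with those on $E$, hence with fibre classes, preserving $c_1$.

A normal datum is a lift of $w_2:Q\to K(\mathbb Z_2,2)$ to $BSO_3$. The fibre $B\operatorname{Spin}_3$ is 3-connected. Therefore:

- any two normal data on a 3-manifold are isomorphic;
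- any normal datum on the boundary of a 4-manifold extends over the manifold.

For an embedding $f:N\to S^6$, the normal bundle $\nu_f$ is a normal datum. Let $C_f$ be the exterior of $f(N)$, oriented so that $\partial C_f=S\nu_f$. Linking number with $f(N)$ defines a generator $a_f\in H^2(C_f)\cong\mathbb Z$. Its restriction to $S\nu_f$ is a fibre class, and $s_f$ is the corresponding spin$^c$ structure.

In the same way, a proper embedding of a connected oriented 4-manifold in $D^7$ or $S^6\times I$ induces a spin$^c$ structure, compatibly with restriction to the boundary.

**Definition of the index.**

For a closed spin 6-manifold $Z$ with $y\in H^2(Z)$, and for a closed spin$^c$ 4-manifold $(M,r)$, put
$$I(Z,y):=\frac{4y^3-p_1(Z)y}{24},\qquad \operatorname{ind}(M,r):=\frac{c_1(r)^2-\sigma(M)}8 .$$
Both are indices of Dirac operators, so both are integers.

Given a filling $(X,r)$ of $(N,s_f)$, extend the normal datum $\nu_f$ to a datum $E$ on $X$. Form the closed spin manifold
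$$Z_f:=SE\cup(-C_f).$$
The fibre class of $r$ and the class $a_f$ agree on $S\nu_f$. Choose $y\in H^2(Z_f)$ restricting to both, and set
$$\kappa(f;X,r):=I(Z_f,y)\mod d(s_f).$$

**Gluing Lemma.** *The residue $\kappa(f;X,r)$ is independent of $E$ and $y$. For two fillings,*
$$\kappa(f;X,r)-\kappa(f;X',r')\equiv\operatorname{ind}(X\cup(-X'),r'')\mod d(s_f),$$
*where $r''$ is any spin$^c$ structure restricting to $r$ and $r'$.*

This lemma and Novikov additivity show that $\eta(f)$ is well defined. For $N=S^3$ and $X=D^4$, the number $\kappa$ is, up to sign, the invariant described at the start of [Sk08, §2]. So it is an isomorphism $\operatorname{Emb}^6(S^3)\to\mathbb Z$ [Ha66, Wa66].

## 2. Proof of the Index Theorem

**Proof of the Gluing Lemma.**

We use the usual cut-and-paste relation. If $A,B,C$ have the same boundary, with structures agreeing there, then in bordism
$$[A\cup(-B)]+[B\cup(-C)]=[A\cup(-C)].\tag{1}$$
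We apply it to spin manifolds with maps to $\mathbb CP^\infty$ and to spin$^c$ manifolds.

**Sphere Bundle Lemma.** *Let $a$ be a fibre class and $c=c(a)$. Rationally,*
$$\pi_!(a^2)=c,\qquad \pi_!(a^3)=\frac{3c^2+p_1(E)}4 .$$
*If $E$ is a normal datum on a closed 4-manifold $M$ and $a$ corresponds to $r$, then $I(SE,a)=\operatorname{ind}(M,r)$.*

*Proof.* Write $e=e(T_v)$. Since $\pi^*E\cong T_v\oplus\mathbb R$, we have $e^2=\pi^*p_1(E)$. Also $\pi_!e=2$. Expanding powers of $2a=e+\pi^*c$ gives the first two formulas.

The manifold $SE$ has stable tangent bundle $\pi^*(TM\oplus E)$. Hence $p_1(SE)a=3\sigma(M)+p_1(E)$, and so $24I(SE,a)=3c^2-3\sigma(M)$. ∎

*Proof of the Gluing Lemma.* By the Mayer–Vietoris sequence, two choices of $y$ differ by the coboundary $z$ of a class $h\in H^1(S\nu_f)=H^1(N)$. We have $z^2=0$. We also have $p_1(Z_f)z=0$, because $S\nu_f$ is stably parallelizable. Therefore
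$$I(Z_f,y+z)-I(Z_f,y)=\frac{y^2z}2=\pm\frac{\langle c_1(s_f)\cup h,[N]\rangle}2 .\tag{2}$$
This proves independence of $y$.

Next take data $E,E'$ on $X,X'$ extending $\nu_f$. Represent the fibre class of $r''$ by a map $S(E\cup E')\to\mathbb CP^\infty$. Extend its restriction to $S\nu_f$ over $C_f$, in the class $a_f$. This defines classes $y,y'$ on $Z_f,Z_f'$. By (1) and the Sphere Bundle Lemma,
$$I(Z_f,y)-I(Z'_f,y')=\operatorname{ind}(X\cup(-X'),r'').$$
This is the required formula.

Finally take $(X',r')=(X,r)$, and let $r''$ be the structure extending over $X\times I$. The right-hand side vanishes, which proves independence of $E$. ∎

**Connected sums.**

We may assume that $f$ and $f\#l$ agree outside a small 6-ball. Their induced spin$^c$ structures agree outside a 3-ball in $N$, so they are equal.

The manifold $Z_{f\#l}$ is obtained from $Z_f$ by replacing the exterior of a standard 3-disc in the 6-ball with the exterior of the knotted disc. The same replacement turns $S^2\times S^4$, the manifold of the trivial knot, into $Z_l$. By (1),
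$$\kappa(f\#l;X,r)=\kappa(f;X,r)+\kappa(l;D^4).$$
This proves the last assertion of the Index Theorem. It also shows that every value of $\kappa$ occurs once $s$ is induced by some embedding.

**Injectivity.**

We use the following result, whose proof is based on Kreck's modified surgery [Kr99].

**Reduction Lemma** [Sk08, §2]. *Let $\varphi:\nu_f\to\nu_{f'}$ be an isomorphism of oriented bundles such that $M=C_{f'}\cup_\varphi(-C_f)$ is spin. Suppose that $y\in H^2(M)$ restricts to $a_f$ and $a_{f'}$, and that $y^3=p_1(M)y=0$. Then $f$ and $f'$ are isotopic.*

This is the case $q=3$, $C=\mathbb CP^\infty$ of the Reduction Lemma there. It uses the fact that these two numbers detect $\Omega_6^{spin}(\mathbb CP^\infty)$ [Fa94].

*Proof of injectivity.* We follow the two adjustments of the Twisting Lemma in [Sk08]. Suppose that $s_f=s_{f'}=s$ and that the residues $\kappa$ agree. Choose an isomorphism $\varphi:\nu_f\to\nu_{f'}$ of normal data. Then $M$ is spin, and $\varphi$ matches the fibre classes. So there is a class $y$ restricting to $a_f$ and $a_{f'}$.

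By (1), $I(M,y)$ is divisible by $d(s)$. Formula (2) also holds for $M$, and its right-hand side takes all values in $d(s)\mathbb Z$. Thus we may choose $y$ with $I(M,y)=0$.

Trivialize $\nu_f$, and compose $\varphi$ with the automorphism given by a map $g:N\to\operatorname{Spin}_3$ of degree $k$. The mapping torus of this automorphism is a normal datum $E_g$ on $N\times S^1$ with $p_1(E_g)=\pm4k$. Let $a$ be the fibre class of the spin$^c$ structure pulled back from $s$. The Sphere Bundle Lemma gives
$$I(SE_g,a)=0,\qquad a^3=\pm k.$$
By (1), the new gluing changes the bordism class of $(M,y)$ by $\pm[SE_g,a]$, for a suitable new $y$. Choose $k$ so that $y^3$ becomes zero. Since $I$ is still zero, $p_1(M)y=0$ as well. The Reduction Lemma applies. ∎

**Realization of spin$^c$ structures.**

The following construction is ambient surgery as in [Ha62], with control of the spin$^c$ structure.

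**Handle Lemma.** *Let $Y$ be an oriented cobordism obtained from $N\times I$ by attaching one handle of index $i\in\{1,2\}$. Let $f:N\to S^6$ be an embedding, and let $r$ be a spin$^c$ structure on $Y$ extending $s_f$. Then $f$ extends to an embedded cobordism $Y\to S^6\times I$ inducing $r$.*

*Proof.* Push the attaching sphere off $f(N)$ along a normal vector field. Since $C_f$ is simply connected, the push-off bounds a disc in $C_f$. By general position we obtain an embedded $i$-disc $D\subset S^6$ meeting $f(N)$ only along the attaching sphere, and meeting it normally.

The attaching framing is a $(4-i)$-frame over $\partial D$ in the normal bundle of $D$, which has rank $6-i$. This frame extends over $D$, because the Stiefel manifold $V_{6-i,4-i}$ is simply connected. We obtain an embedded handle $D\times D^{4-i}$.

Place the handle at height $\frac12$. Put the cylinder on $f(N)$ below it and the cylinder on the surgered manifold above it, and round the corners. This embeds $Y$.

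For $i=1$, the map $H^2(Y)\to H^2(N)$ is injective, so the induced structure is $r$.

For $i=2$, the extensions of $s_f$ form an orbit of $H^2(Y,N)\cong\mathbb Z$. It suffices to change the induced structure by either generator. Replace $D$ by $D'=D\#S$, where $S$ is a small meridian 2-sphere of $f(N)$ with either orientation. In $S^6$ the discs $D$ and $D'$ are isotopic relative to a neighbourhood of their boundary. Transport the frame along this isotopy. The two embeddings of $Y$ are then regularly homotopic relative to $N$, which identifies their normal data.

The two fibre classes come from line bundles that agree below height $\frac12$. So they differ by a class $b\in H^2(Y,N)$. To evaluate $b$, push the extended cores of the two handles into $(S^6-f(N))\times[0,\frac12)$. The push-offs have the same boundary, and their difference is homologous to $S$. Hence $b$ takes the value $a_f(S)=\pm1$ on the core. ∎

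*Completion of the proof of the Index Theorem.* The manifold $N$ bounds a 4-manifold $X$ built from one 0-handle and some 2-handles. Since $H^3(X,N)\cong H_1(X)=0$, every spin$^c$ structure on $N$ extends over $X$. Start with the standard $D^4\subset D^7$ and apply the Handle Lemma to each 2-handle. The boundary embedding induces the prescribed structure. ∎

## 3. Proof of the theorems on diffeomorphisms

First we fix the signs of $\operatorname{lk}$ and $q_\theta$. Take a simply connected spin 4-manifold $X$ bounding $(N,\theta)$ [Ka79]. Extend torsion classes $w,v\in H^2(N)$ to $W,V\in H^2(X)$. Their rational products are defined, and we put
$$\operatorname{lk}(w,v)=W\cdot V\mod 1,\qquad q_\theta(v)=\frac{V^2}2\mod 1 .$$
These residues are independent of the choices, because a closed spin 4-manifold has even intersection form.

*Proof of the Action Theorem.* The equality $s_{f\psi}=\psi^*s_f$ holds by construction. Suppose that $\psi$ preserves $s=s_f$, and let $(X,r)$ be a filling. Let $X'$ be $X$ with its boundary parametrized by $\psi$. Then $\kappa(f\psi;X',r)=\kappa(f;X,r)$.

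Put $M=X'\cup(-X)$. By the Gluing Lemma and the Index Theorem,
$$f\psi\ \text{ is isotopic to }\ f\,\#\,\operatorname{ind}(M,r'')\,t\tag{3}$$
for any $r''$ restricting to $r$ on both halves. If $d(s)=0$, the rational contributions of the two halves cancel, and the index is zero.

Now let $d=d(s)>0$. Choose $X$ simply connected and spin, bounding $\theta$. Extend $u,w,v$ to $U,W,V\in H^2(X)$. Let $r_0$ be the spin structure of $X$ twisted by $W$, and take $r=r_0+dU$. Since $\psi^*s=s$, we have
$$\psi^*(\theta+w)=\theta+w-dv .$$
Consequently:

- the structures $r_0$ on $X'$ and $r_0-dV$ on $X$ glue to a structure $\widetilde r_0$ on $M$;
- the classes $U$ on $X'$ and $U+V$ on $X$ glue to a class $\widetilde U\in H^2(M)$.

We may take $r''=\widetilde r_0+d\widetilde U$. Then
$$\operatorname{ind}(M,r'')=\operatorname{ind}(M,\widetilde r_0)+\frac d2\big(c_1(\widetilde r_0)\widetilde U+d\widetilde U^2\big).$$
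The class $c_1(\widetilde r_0)$ is torsion on $N$, and $\sigma(M)=0$. So
$$\operatorname{ind}(M,\widetilde r_0)=\frac{(2W)^2-(2W-2dV)^2}8=d\Big(W\cdot V-d\,\frac{V^2}2\Big).$$

The two halves of $M$ are spin, and their spin structures differ on $N$ by $x$. Hence $w_2(M)$ is the Mayer–Vietoris coboundary of $x$, and
$$c_1(\widetilde r_0)\widetilde U\equiv\widetilde U^2\equiv w_2(M)\widetilde U=\langle x\cup\psi^*u,[N]\rangle\mod2 .$$
Substitution gives $\operatorname{ind}(M,r'')\equiv\iota(\psi,s)\mod d$. ∎

*Proof of the Classification Theorem for Submanifolds.* The isotopy classes of oriented submanifolds form the set $\operatorname{Emb}^6(N)/\operatorname{Diff}^+(N)$. By the Index Theorem it maps onto $\operatorname{Spin}^c(N)/\operatorname{Diff}^+(N)$. The preimage of the orbit of $s$ is the quotient of a $\mathbb Z_{d(s)}$-torsor by the stabilizer of $s$. By the Action Theorem, the stabilizer acts by the translations $\iota(\psi,s)$. ∎

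*Proof of the Diffeomorphism Theorem.* The mapping torus $T$ of $\psi$ has signature zero. Its intersection form is therefore a sum of hyperbolic forms or of copies of $\langle1\rangle\oplus\langle-1\rangle$. In either case there is a characteristic element of square zero. Every characteristic element of $H^2(T)/\text{torsion}$ is the first Chern class of a spin$^c$ structure. So there is a structure $r_T$ with $\operatorname{ind}(T,r_T)=0$.

Its restriction $s$ to the fibre $N$ is $\psi$-invariant. Choose an embedding $f$ with $s_f=s$ and a filling $(X,r)$ of $(N,s)$. Use the monodromy of $r_T$ to glue two copies of $r$ to a structure $r''$ on $M=X'\cup(-X)$.

By (1), $(M,r'')$ differs in bordism from the double of $(X,r)$ by $\pm(T,r_T)$. Hence $\operatorname{ind}(M,r'')=0$. By (3), $f\psi$ is isotopic to $f$. The isotopy extension theorem gives $\Psi$. ∎

*Proof of Corollary 1.* (a) Suppose that $\psi$ acts trivially on $H_1(N)$ and on spin structures. Then it fixes every spin$^c$ structure, and $v=x=0$ in the formula for $\iota$. So it acts trivially on embeddings.

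Conversely, suppose that $\psi$ acts trivially on embeddings. Then it fixes all spin$^c$ structures. So it acts trivially on $H^2(N)\cong H_1(N)$, and the integral Bockstein of $x$ vanishes. If $x\ne0$, there is therefore a primitive class $u$ with $\langle x\cup u,[N]\rangle=1$. Then $\iota(\psi,\theta+2u)=1\in\mathbb Z_2$, a contradiction.

(b) The orientation-preserving mapping class group is generated by the simultaneous reflection of both factors and the Gluck twist [Gl62]. The reflection interchanges the two structures with $d(s)=k$. The Gluck twist fixes both, and has $v=0$ and $\langle x\cup u,[N]\rangle=1$. Thus $\iota\equiv k(k+1)/2\mod k$, which is $0$ for odd $k$ and $k/2$ for even $k$.

(c) Let $u$ and $w$ generate the second cohomology groups of the two summands. Slide one foot of the handle $S^1\times S^2$ around a generator of $\pi_1L(p,1)$. This gives a diffeomorphism with $\psi^*u=u+w$ and $\psi^*w=w$. As $H^2(N)$ has no 2-torsion, $\psi$ fixes $s=\theta+pu+w$.

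Since $p$ is odd, $p\,q_\theta(w)=0$ and $(p+1)/2$ is an integer. Hence $\iota(\psi,s)=p\operatorname{lk}(w,w)$, which is a unit modulo $p$. So $d(s)=p$ and $e(s)=1$. ∎

## 4. Proof of the theorems on 4-manifolds

**Realization Lemma.** *Let $X$ be a compact connected oriented 4-manifold with non-empty connected boundary. Every spin$^c$ structure $r$ on $X$ is induced by a proper embedding $X\to D^7$.*

*Proof.* Choose a handle decomposition with one 0-handle and no 4-handles, ordered by index. All intermediate boundaries are connected. The Handle Lemma embeds the handles of index 1 and 2.

Suppose that $X_j$ is embedded and induces $r|_{X_j}$, with boundary embedding $f_j:N_j\to S^6$. Let $Y$ be the trace of the next 3-handle, with upper boundary $N_{j+1}$. By the Index Theorem, some embedding of $N_{j+1}$ induces $r|_{N_{j+1}}$.

Read from the top, $Y$ is the trace of a 1-handle. The Handle Lemma therefore embeds $Y$ in $S^6\times I$, inducing $r|_Y$. Its lower boundary embedding $f'$ satisfies $s_{f'}=s_{f_j}$. By the Index Theorem, $f_j$ is isotopic to $f'\#kt$ for some $k$.

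Sum the embedding of $Y$ with $kt\times I$ along a vertical arc. After inserting the trace of an isotopy, we can attach the result to $X_j$. The resulting embedding of $X_{j+1}$ induces $r|_{X_{j+1}}$, because $H^2(X_{j+1})\to H^2(X_j)$ is injective. ∎

*Proof of the Extension Theorem.* Suppose that $f$ extends to $X\to D^7$, inducing $r$. In the definition of $\kappa$, take $E$ to be the normal bundle of this embedding. Then $Z_f$ bounds the exterior of $X$. We can take $y$ to be the restriction of the linking class of this exterior. So $I(Z_f,y)=0$.

Conversely, suppose that $\kappa(f;X,r)=0$. Embed $X$ in $D^7$ inducing $r$, and let $f'$ be the boundary embedding. Then $s_{f'}=s_f$, and $\kappa(f';X,r)=0$ by the previous paragraph. By the Index Theorem $f'$ is isotopic to $f$. Adding the trace of this isotopy gives the extension. ∎

*Proof of Corollary 2.* (a) The structure $s_f$ extends over $X$, since $H_1(X)=0$. The spin$^c$ structure on $S^2\times S^2$ with $c_1=(2,2k)$ has index $k$. By the Gluing Lemma, connected sum with it changes $\kappa$ by $k$. Choose $k$ to make $\kappa$ zero.

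(b) An extension over a negative definite $X$ gives a structure $r$ with $8\eta(f)=c_1(r)^2+b_2(X)$. By [OS03, Theorem 9.6], the right-hand side is at most $4\delta(N,s_f)$.

(c) The manifold $N=S^3/Q_8$ bounds a tubular neighbourhood $V$ of the standard $\mathbb RP^2\subset\mathbb R^4$. Embed $\mathbb R^4$ in the given $S^2\times S^2$, and let $f$ be the resulting embedding of $N$. Pushing the rational ball $V$ into $D^7$ shows that $\eta(f)=0$.

An element of order 3 in the normalizer of $Q_8$ in $SU_2$ induces a diffeomorphism $\psi$ of $N$. It cyclically permutes the non-zero elements of $H^2(N)\cong\mathbb Z_2^2$. So $\psi^*-1$ is invertible, and $\psi$ fixes exactly one spin$^c$ structure $s$.

The map $\psi$ extends over a compact neighbourhood $P$ of the exceptional set in the minimal resolution of $\mathbb C^2/Q_8$. The manifold $P$ is simply connected and spin, with signature $-4$. Its spin structure is invariant, so it restricts to $s$. Therefore every embedding inducing $s$ has $\eta\in\frac12+\mathbb Z$.

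It follows that $s_f\ne s$. Hence $s_{f\psi}\ne s_f$, and $f\psi$ is not isotopic to $f$. ∎

**Proof of the Exotic Submanifolds Theorem.**

Let $X=K3\#\overline{\mathbb CP^2}$, with exceptional class $\varepsilon$. Then $\sigma(X)=-17$.

For a locally flat embedding $f:X\to S^7$, let $a$ be the linking class of the complement. Let $c(f)\in H^2(X)$ correspond to $a^2$ under Alexander and Poincaré duality. This is a topological invariant. By the Sphere Bundle Lemma, for smooth $f$ it is $c_1$ of the induced spin$^c$ structure. Up to sign it is the Boéchat–Haefliger class.

We use four known facts.

1. A locally flat embedding of a closed PL manifold in codimension at least 3 is topologically ambient isotopic to a PL embedding [DV09, Chapter 5].
2. PL embeddings of a closed simply connected 4-manifold in $\mathbb R^7$ with equal Boéchat–Haefliger classes are PL isotopic [BH70, Théorème 1.6].
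3. The isometry group of $H^2(X)$ is transitive on primitive characteristic vectors of a given square [Wa62]. Every isometry is induced by a homeomorphism [Fr82].
4. The Seiberg–Witten basic classes of $X$ are $\pm\varepsilon$, so every diffeomorphism preserves this pair [GS99].

For each odd $b>0$, choose a primitive $v_b\in H^2(K3)$ with $v_b^2=(b^2-17)/4$. This is possible because that number is even. The class $c_b=2v_b+b\varepsilon$ is primitive and characteristic, and $c_b^2=-17$.

Apply the Realization Lemma to the punctured $X$ and the structure with Chern class $c_b$. The boundary knot has $\eta=(c_b^2-\sigma(X))/8=0$, so it is trivial. Capping it off gives an embedding $f_b:X\to\mathbb R^7$ with $c(f_b)=c_b$.

For any $b,b'$, fact 3 gives a homeomorphism $h$ with $c(f_bh)=c(f_{b'})$. By facts 1 and 2, the images of $f_b$ and $f_{b'}$ are topologically ambient isotopic.

A smooth isotopy of the images would give a diffeomorphism of $X$ taking $c_b$ to $\pm c_{b'}$. By fact 4,
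$$b=|c_b\cdot\varepsilon|=|c_{b'}\cdot\varepsilon|=b'.\qquad∎$$
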